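\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}
\DeclareMathOperator{\PLCP}{PLCP}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\poly}{poly}
\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Ctx}{\mathcal{C}}
\newcommand{\CPC}{\textsc{CPC}}
\newcommand{\CPM}{\textsc{CPM}}
\newcommand{\CSAT}{\#\textsc{CSAT}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}

\title{No Compressed Index for Contextual Pattern Counting\\ Unless FPT${}={}$W[1]}
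\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Contextual Pattern Counting} (\CPC) query $(P,l,r)$ asks how many distinct substrings $LPR$, with $|L|=l$ and $|R|=r$, a text contains. Suppose that the text has length $n$ and a grammar of size $g$. These substrings can be \emph{reported} using $\Ot(g)$ space and polylogarithmic time per substring. In contrast, the space bound of the compressed index of Li et al.\ for \emph{counting} them is larger by a factor equal to the longest admissible query.

We show that this factor cannot be removed under standard assumptions. If an index of size $\Ot(g)$, constructible in $\poly(g)$ time, answers \CPC{} queries in polylogarithmic time, then $\FPT=\Wone$. If such an index exists at all, whatever its construction time, then the satisfying assignments of polynomial-size circuits with $N$ inputs can be counted by circuits of size $2^{\Oh(N/\log N)}$. Both results hold for binary texts, $P=010$, and $l=r$, and both have versions for space $g^{1+\varepsilon}$ and query time $g^{\varepsilon}$. The proof stores the index, together with its query algorithm, inside a new compressed text of almost the same size, and recurses.

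We also show that $\Ot(g+|P|)$ query time is achievable in $\Ot(g)$ space. Under a strong exponential hypothesis for circuits, this is essentially optimal for any polynomial space. The query time drops to $\Ot(|P|)$ when $l$ and $r$ are fixed at construction, and the related mining problem can be solved in $\Ot(g+\mathrm{out})$ time, where $\mathrm{out}$ is the output size.
\end{abstract}

\section{Introduction}

Many large string collections, such as the genomes of one species or the versions of a document, are highly repetitive. A pattern may occur millions of times in such a collection, mostly with identical surroundings. Navarro~\cite{Nav20} therefore proposed to report one occurrence for each distinct surrounding. For a text $T$ of length $n$, a pattern $P$ of length $m\ge1$, and integers $l,r\ge0$, the \emph{context} of $P$ is
\[
\Ctx_T(P,l,r)=\{(L,R): |L|=l,\ |R|=r,\ LPR \text{ is a substring of } T\}.
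\]
We study two problems introduced by Li, Gibney, Thankachan, Pissis, and Loukides~\cite{LGT25}.

\begin{problem}[Contextual Pattern Counting (\CPC)]
Build an index for $T$ that returns $|\Ctx_T(P,l,r)|$ for any query $(P,l,r)$.
\end{problem}

\begin{problem}[Contextual Pattern Mining (\CPM)]
Given $T$ and $(\tau,m,l,r)$ with $\tau\ge1$, list the context of every pattern $P$ of length $m$ for which $|\Ctx_T(P,l,r)|\ge\tau$.
\end{problem}

\begin{example}
For $T=\texttt{mississippi}$, we have $\Ctx_T(\texttt{ss},1,1)=\{(\texttt{i},\texttt{i})\}$, whereas $\Ctx_T(\texttt{ss},2,1)=\{(\texttt{mi},\texttt{i}),(\texttt{si},\texttt{i})\}$.
\end{example}

\subparagraph{Motivation.}
Let $T$ be generated by a grammar of size $g$, and let $\Ot(\cdot)$ hide factors polylogarithmic in $n$. The usual goal for repetitive texts is an index of size $\Ot(g)$ whose query time, apart from reading the pattern and writing the output, is polylogarithmic. This goal has been met for suffix array access~\cite{KK23}, for counting occurrences~\cite{CEK21}, and for reporting contexts~\cite{Nav20,ACGT23}.

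For \CPC, Li et al.\ achieve $\Oh(m)+\Ot(1)$ query time in $\Ot(n)$ space. Their compressed variant takes $\Ot(\min(Bz,n))$ space, where $z\le g$ is the LZ77 size of $T$, but it accepts only queries with $l+m+r\le B$. Can the dependence on $B$ be removed?

\subparagraph{Challenges.}
A negative answer is hard to establish. Unconditional query-time lower bounds for explicit static problems do not go beyond logarithmic (see~\cite{GGKS26}). NP-hardness is of no use either, since one query can be answered in time polynomial in $g+m$.

The customary alternative is a reduction from a fine-grained hypothesis, and it has two weaknesses. First, it usually restricts only indexes that are fast to construct. Second, refutations of the 3SUM and APSP hypotheses~\cite{AVW26}, and of ETH and SETH~\cite{Ant26,Ope26}, were announced in October 2026. Those algorithms are not known to imply $\FPT=\Wone$ or to give subexponential time for unrestricted CNF formulas~\cite{KPS26}, let alone for circuits. We would like to rely on such weaker assumptions. The difficulty is that they are contradicted only by an \emph{unbounded} gain in an exponent, while one use of an index gains a bounded amount.

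\subparagraph{Contributions and Paper Organization.}
Our lower bounds hold in the word RAM model, for binary texts and queries of the form $(010,\lambda,\lambda)$. Our contributions are as follows.

{\bf 1.}~Unless $\FPT=\Wone$, \emph{no index that is constructible in $\poly(g)$ time has size $\Ot(g)$ and polylogarithmic query time} (Theorem~\ref{thm:fpt}). If the exponent of $k$-Clique is unbounded in $k$, even size $\Ot(g^{1+\varepsilon})$ with query time $\Ot(g^{\varepsilon})$ is impossible. Here $\varepsilon>0$ depends on the exponents of the construction time and of the logarithms. Thus counting contexts is polynomially harder than reporting them. To our knowledge, this is the first lower bound based on $\FPT\ne\Wone$ for a compressed-text query that can be answered in $\Ot(g)$ time. See Section~\ref{sec:rec}.

{\bf 2.}~We prove a corresponding bound for \emph{unrestricted construction time} (Theorem~\ref{thm:space}). It assumes only that counting the satisfying assignments of polynomial-size circuits with $N$ inputs requires circuits of size $2^{\Omega(N)}$. This follows, for instance, from the existence of one-way functions that are exponentially secure against circuits. See Section~\ref{sec:rec}.

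{\bf 3.}~We give an index of size $\Ot(g)$ with query time $\Ot(g+m)$ (Theorem~\ref{thm:index}). No index of size $\poly(g)$ achieves $\Ot(g^{1-\varepsilon})$ query time, unless satisfying assignments of circuits can be counted in $(2-\Omega(1))^N$ time with advice (Theorem~\ref{thm:tight}). See Sections~\ref{sec:simple} and~\ref{sec:index}.

{\bf 4.}~The hardness comes from letting the lengths vary between queries. For fixed $l$ and $r$, however large, we obtain $\Ot(g)$ space and $\Ot(m)$ query time (Theorem~\ref{thm:index}). We also solve \CPM{} in $\Ot(g+\mathrm{out})$ time (Theorem~\ref{thm:mine}), compared with $\Oh(n)$ in~\cite{LGT25}. See Sections~\ref{sec:index} and~\ref{sec:mine}.

Section~\ref{sec:prelim} fixes the model and the tools. We discuss earlier work, including the ideas on which our proofs build, in Section~\ref{sec:related}, and open questions in Section~\ref{sec:concl}.

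\section{Preliminaries}\label{sec:prelim}

\subparagraph{Strings and Grammars.}
We write $T[i\dd j]$ for a fragment of $T[1\dd n]$; it is empty if $i>j$. The number of occurrences of $P$ in $S$ is $\occ(P,S)$. Logarithms are binary.

A \emph{straight-line program} (SLP) of size $g$ is a sequence of $g$ rules, each defining a symbol as a letter or as the concatenation of two earlier symbols. The last symbol derives the text, so $\log n\le g$. The string $0^t$ has an SLP of size $\Oh(1+\log t)$. The smallest SLP size, the LZ77 size $z$, the substring complexity $\delta$, and the number of runs in the Burrows--Wheeler transform (BWT) agree up to factors polylogarithmic in $n$~\cite{Ryt03,KNP23,KK20}. Our space and query bounds can therefore be read in terms of any of them.

\subparagraph{Suffix Arrays.}
For a string that ends with a unique smallest letter (a \emph{sentinel}), $\SA$ lists the starting positions of the suffixes in lexicographic order, and $\ISA$ is its inverse. The following fact is used only for our upper bounds.

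\begin{fact}[\cite{KK20,KK23,GJL21}]\label{fact:tools}
Let $S$ be a string of length $n$ that ends with a sentinel and is given by an SLP of size $g$.
\begin{enumerate}
\item The BWT of $S$ has $\Ot(g)$ runs.
\item In $\Ot(g)$ time, one can build a structure that returns each of the following in $\Ot(1)$ time: $S[i]$, $\SA[i]$, $\ISA[i]$, the length of the longest common prefix of two suffixes, and the length of the longest common suffix of two prefixes.
\item A concatenation of $t$ fragments of $S$ and single letters has an SLP of size $\Oh(g+t\log n)$, computable in $\Ot(g+t)$ time.
\end{enumerate}
\end{fact}

Item~1 is the $\Oh(z\log^2n)$ bound of~\cite{KK20}. For Item~2, the parsing induced by the SLP is converted into the LZ77 parsing~\cite{KK20}, and the structures of~\cite{KK23} are built for $S$ and its reverse. Item~3 holds because an SLP can be balanced to height $\Oh(\log n)$ in linear time~\cite{GJL21}.

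\subparagraph{Indexes.}
We use the word RAM with word size $w=\Theta(\log n)$ and the usual instructions, each of which has Boolean circuits of size $\poly(w)$. An index is a read-only array, and its query algorithm may use scratch memory. For a binary text $T$, let
\[
\cnt_T(\lambda)=|\Ctx_T(010,\lambda,\lambda)|.
\]

\begin{definition}
Let $\alpha\ge0$, $\beta\in[0,1]$, and $c\ge1$. An \emph{$(\alpha,\beta,c)$-index} consists of a deterministic query algorithm and, for every SLP of size $g$ deriving a binary text $T$ of length $n$, an array of $\Oh(g^{1+\alpha}\log^cn)$ words. Given the array and $\lambda\in[0,n]$, the algorithm returns $\cnt_T(\lambda)$ in $\Oh(g^\beta\log^cn)$ time. The index is \emph{efficient} if the array can be computed from the SLP in $\Oh(g^c)$ time.
\end{definition}

In particular, a \CPC{} index of size $\Ot(g)$ with query time $\Ot(\poly(m))$ is a $(0,0,c)$-index for some $c$.

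\subparagraph{Circuits.}
We allow gates that compute arbitrary Boolean functions, given by truth tables. For reals $a,s\ge2$, an \emph{$(a,s)$-circuit} has gates of fan-in at most $a$, and at most $s$ inputs, gates, and wires in total. Its outputs encode a nonnegative integer in binary. It can be replaced by an ordinary circuit, of fan-in two, with $\Oh(s2^a)$ gates. Wide gates let a small circuit consult a large array.

\begin{lemma}\label{lem:ram}
Suppose that a fixed program, on inputs of $\Oh(1)$ words, runs for at most $t$ steps using a read-only array of $S\ge4$ words. Then its output is computed by a $(\lceil\log S\rceil,\poly(t,w))$-circuit, which can be built in $S\cdot\poly(t,w)$ time. The degrees of the polynomials do not depend on the program.
\end{lemma}
\begin{proof}
Unroll the $t$ steps. In each step, evaluate all instructions and select one according to the program counter. A read from scratch memory compares its address with those of all earlier writes. A read from the array uses $w$ gates of fan-in $\lceil\log S\rceil$, the $i$th of which maps an address to the $i$th bit of the word stored there.
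\end{proof}

For a polynomial $p$, the problem $\CSAT_p$ asks for the number of satisfying assignments of an ordinary circuit with $N$ inputs and at most $p(N)$ gates. We use a universal $(2,\poly(N))$-circuit $U(x,y)$, constructible in $\poly(N)$ time, which evaluates the circuit described by $x$ on $y\in\{0,1\}^N$. The answer to instance $x$ is then $\sum_yU(x,y)$.

\section{Lower Bounds for the \CPC{} Problem}

We begin with a direct reduction, which uses the index once and needs a strong hypothesis. We then apply the same reduction recursively to obtain our main results.

\subsection{A Simple Approach}\label{sec:simple}

\subparagraph{High-Level Idea.}
We want to evaluate $\sum_yF(x,y)$, for a fixed circuit $F$ and any given $x$, with two \CPC{} queries. First, we construct a compressed string $X$ that holds $F(x,y)$ at a position of the form $\xi(x)+b(y)$. Second, we write down one copy of $X$ for each $y$, with a marker in front of it at a distance that depends on $b(y)$. When the context length grows by one, the new pairs are those that have just reached a marker. They correspond exactly to the assignments $y$ with $F(x,y)=1$. In this subsection, positions of $X$ and of its building blocks start from $0$.

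\subparagraph{From Circuits to Strings.}
The bits of a position will act as a register holding the values of all wires. Descending one level in the grammar reads the leading bits, which are the inputs of the next gate. Padding with zeros shifts the remaining position, and this writes the gate's output onto its outgoing wires.

\begin{lemma}\label{lem:string}
Let $F(v_1,v_2,\ldots)$ be an $(a,s)$-circuit with one output. In $2^a\poly(s)$ time, we can construct an SLP of size $\Oh(2^as^2)$ for a binary string $X$ of length $2^{\Oh(s)}$, and nonnegative integers $\varphi_0,\varphi_1,\ldots$, such that:
\begin{enumerate}
\item $X$ does not contain $11$;
\item the positions $\varphi(v)=\varphi_0+\sum_{i\ge1}v_i\varphi_i$ are pairwise distinct and less than $|X|$;
\item $X[\varphi(v)]=F(v)$ for every assignment $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By adding $\Oh(s)$ identity gates, we may assume that every input has an outgoing wire, and that the last gate has a single outgoing wire, which carries the output and enters no gate. Let $G_1,\ldots,G_q$ be the gates in topological order, with fan-ins $a_1,\ldots,a_q$. Set
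\[
n_{q+1}=2,\qquad n_j=2^{a_j+1}n_{j+1}\quad(1\le j\le q).
\]
Give the output wire weight $1$. For $0\le i<a_j$, give the $i$th wire entering $G_j$ weight $2^{i+1}n_{j+1}$. Let $E_j$ consist of the output wire and the wires entering $G_j,\ldots,G_q$. The weights in $E_j$ are distinct powers of two below $n_j$, so their sum is less than $n_j$. Let $\Delta_j$ be the total weight of the wires leaving $G_j$. These wires belong to $E_{j+1}$, so $\Delta_j<n_{j+1}$.

Let $X_{q+1}=01$. For $j=q,\ldots,1$, define
\begin{gather*}
Y_{j,1}=X_{j+1}\,0^{n_{j+1}},\qquad
Y_{j,0}=0^{\Delta_j}\,X_{j+1}\,0^{n_{j+1}-\Delta_j},\\
X_j=Y_{j,G_j(0)}\,Y_{j,G_j(1)}\cdots Y_{j,G_j(2^{a_j}-1)}.
\end{gather*}
Here $G_j(u)$ is the value of the gate when its $i$th incoming wire carries the $i$th least significant bit of $u$, counting from $0$. Then $|X_j|=n_j$, and we take $X=X_1$. We have $\log n_1=\Oh(s)$, and each gate contributes $\Oh(2^a+s)$ rules. Since $\Delta_q=1$, we have $Y_{q,1}=0100$ and $Y_{q,0}=0010$. The string $X$ is a concatenation of these two strings and zeros, which proves Item~1.

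Fix an assignment $v$. Call a wire \emph{on at time $j$} if it leaves one of $G_j,\ldots,G_q$, or if it leaves an input or an earlier gate and carries the value $1$. Let $p_j<n_j$ be the total weight of the wires of $E_j$ that are on at time $j$. The wires entering $G_j$ leave inputs or earlier gates. Hence
\[
p_j=2n_{j+1}\cdot u+p',
\]
where $u$ encodes the true input of $G_j$, and $p'<n_{j+1}$ is the contribution of $E_{j+1}$. If $G_j(u)=1$, then $p_{j+1}=p'$. If $G_j(u)=0$, the wires leaving $G_j$ are switched off, and $p_{j+1}=p'-\Delta_j$. In both cases,
\[
X_j[p_j]=Y_{j,G_j(u)}[p']=X_{j+1}[p_{j+1}].
\]
As $p_{q+1}=F(v)$ and $X_{q+1}=01$, we conclude that $X[p_1]=F(v)$.

Finally, $p_1=\varphi(v)$ if we let $\varphi_0=\sum_j\Delta_j$ and let $\varphi_i$ be the total weight of the wires leaving input $v_i$. The numbers $\varphi_1,\varphi_2,\ldots$ are sums of disjoint nonempty sets of powers of two, so $\varphi$ is injective. This proves Items~2 and~3.
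\end{proof}

\begin{example}
For a single AND gate with inputs $v_1,v_2$, we get $X=0010\,0010\,0010\,0100$ and $\varphi(v)=1+4v_1+8v_2$. The letters at positions $1,5,9,13$ are $0,0,0,1$.
\end{example}

\subparagraph{From Shifted Copies to Contexts.}
Let $X$ be a binary string of length $h$ that does not contain $11$, and let $A\subseteq[0,h)$ be a set of integers. Define the blocks
\[
Z_*=0^{4h}\,X\,0^{4h},\qquad Z_b=0^{4h}\;11\;0^{2h-b}\,X\,0^{4h}\quad(b\in A),
\]
and let $T$ be their concatenation. We call the displayed $11$ the \emph{marker} of $Z_b$.

\begin{lemma}\label{lem:shift}
For every integer $\xi\in[0,h)$,
\[
\cnt_T(2h+\xi)-\cnt_T(2h+\xi-1)=|\{b\in A:\ \xi+b<h\text{ and }X[\xi+b]=1\}|.
\]
\end{lemma}
\begin{proof}
If $X$ contains no $1$, both sides are zero. Otherwise, let $p_0$ be the position of its first $1$. The occurrences of $010$ in $T$ are centered exactly at the letters $X[p]=1$ in the copies of $X$.

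Fix $\lambda\in[2h-1,3h-1]$. The \emph{window} of an occurrence consists of its center and $\lambda+1$ letters on each side, so $\cnt_T(\lambda)$ is the number of distinct windows. Each window lies within one block and contains $X[0\dd p]$. In $Z_b$, the right letter of the marker is at distance $2h-b+p+1$ from the center. The window therefore contains this letter if and only if
\[
p\le\lambda-2h+b.
\]
In that case, we call the window \emph{marked}.

An unmarked window is the substring of $\cdots00X00\cdots$ centered at $X[p]$, so it is determined by $p$. It also determines $p$, because its leftmost $1$ is at distance $p-p_0<h$ from the center. Block $Z_*$ supplies an unmarked window for every $p$ with $X[p]=1$.

A marked window has a $1$ more than $h$ positions to the left of its center, so it differs from all unmarked windows. Read it leftwards from the center. The first maximal run of more than $h$ zeros is the one between $X[p_0]$ and the marker. The location of this run determines $p$, and its length $2h-b+p_0$ determines $b$. Thus marked windows are pairwise distinct, and
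\[
\cnt_T(\lambda)=\occ(1,X)+|\{(b,p):\ b\in A,\ X[p]=1,\ p\le\lambda-2h+b\}|.
\]
Subtracting the values at $\lambda=2h+\xi$ and $\lambda=2h+\xi-1$ leaves the pairs with $p=\xi+b$.
\end{proof}

Putting the two steps together yields the reduction.

\begin{lemma}\label{lem:sum}
Let $F(x,y)$ be an $(a,s)$-circuit with one output, where $y\in\{0,1\}^d$. In $(2^a+2^d)\poly(s)$ time, we can construct an SLP of size $\Oh((2^a+2^d)s^2)$ for a binary text $T$ with $\log|T|=\Oh(s)$, and an affine function $\lambda(x)$ with nonnegative $\Oh(s)$-bit integer coefficients, such that for every $x$,
\[
\sum_yF(x,y)=\cnt_T(\lambda(x))-\cnt_T(\lambda(x)-1).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:string}, and write $\varphi(x,y)=\xi(x)+b(y)$ with $\xi(x)=\varphi(x,0)$. The $2^d$ values $b(y)$ are distinct, and $\xi(x)+b(y)<h=|X|$. Apply Lemma~\ref{lem:shift} to the set $A$ of these values, and put $\lambda(x)=2h+\xi(x)$. All blocks share the rules for $X$, and each needs $\Oh(s)$ further rules. Since $d\le s$, we have $\log|T|=\Oh(s)$.
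\end{proof}

A standard splitting of the variables now gives our first bound.

\begin{theorem}[Polynomial Space]\label{thm:tight}
Suppose that an $(\alpha,1-\varepsilon,c)$-index exists for some $\alpha$, $c$, and $\varepsilon\in(0,1]$. Then there is $\varepsilon'>0$ such that, for every polynomial $p$, $\CSAT_p$ can be solved in $\Oh(2^{(1-\varepsilon')N})$ time with random access to $\Oh(2^{(1-\varepsilon')N})$ bits of advice that depend only on $N$. If the index is efficient, no advice is needed.
\end{theorem}
\begin{proof}
Let $\gamma=1/(2\max(c,1+\alpha))$ and $d=\lfloor\gamma N\rfloor$. Write the universal circuit as $U(x,y',y)$ with $|y|=d$ and $|y'|=N-d$. Apply Lemma~\ref{lem:sum}, summing over $y$. The text depends only on $N$, and it has $g\le2^d\poly(N)$ and $\log n\le\poly(N)$. Its index has at most $2^{N/2}\poly(N)$ bits. We take it as advice or, if it is efficient, build it in $2^{N/2}\poly(N)$ time.

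Given $x$, we make two queries for every $y'$ and add up the differences. This takes $2^{N-d}\cdot2^{(1-\varepsilon)d}\poly(N)$ time, so $\varepsilon'=\varepsilon\gamma/2$ works.
\end{proof}

\subsection{The Recursive Reduction}\label{sec:rec}

\subparagraph{High-Level Idea.}
The size of the grammar in Lemma~\ref{lem:sum} depends on $2^a+2^d$, the \emph{sum} of the table size and the number of terms, and not on their product. So we can sum over $a$ variables at almost no cost in space. Moreover, the index that evaluates this sum is itself a small circuit with wide gates, by Lemma~\ref{lem:ram}. If the index has near-linear size, the new gates are hardly wider than the old ones. We can then encode this circuit as a new text and sum over $a$ further variables. After $J$ rounds, we have evaluated a sum of $2^{Ja}$ terms using tables of size about $2^a$.

\subparagraph{One Round.}
Throughout this subsection, we assume that an $(\alpha,\beta,c)$-index exists with $\alpha\le1$. We write $s^*$ for a sufficiently large constant, which absorbs the constant factors in the bounds of this index.

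\begin{lemma}\label{lem:round}
There is an integer $K\ge1$, depending only on $c$, with the following property. If $F(x,y)$ is computed by an $(a,s)$-circuit, $s\ge s^*$, and $|y|\le a$, then $\sum_yF(x,y)$ is computed by an $(a',s')$-circuit with
\[
a'=(1+\alpha)a+K\log s,\qquad \log s'=K(\beta a+\log s).
\]
If the index is efficient, the new circuit can be constructed from the old one in $(2^as)^K$ time.
\end{lemma}
\begin{proof}
Write $F=\sum_i2^iF_i$, where the $F_i$ are the at most $s$ output bits. Apply Lemma~\ref{lem:sum} to each $F_i$. This gives a function $\lambda_i(x)$ and a text $T_i$ with $g=\Oh(2^as^2)$ and $\log n=\Oh(s)$. For the index of $T_i$, the array size, query time, and word size are
\[
S=\Oh(2^{(1+\alpha)a}s^{4+c}),\qquad t=\Oh(2^{\beta a}s^{2+c}),\qquad w=\Oh(s).
\]

The new circuit first computes each $\lambda_i(x)$ by additions. It then evaluates $\cnt_{T_i}$ at $\lambda_i(x)$ and at $\lambda_i(x)-1$, using two copies of the circuit from Lemma~\ref{lem:ram}. By Lemma~\ref{lem:sum}, the difference is $\sum_yF_i(x,y)$. Finally, it adds these differences with weights $2^i$. The arithmetic takes $\poly(s)$ gates of fan-in two. Thus the fan-in is at most $\lceil\log S\rceil\le(1+\alpha)a+\Oh(c\log s)$, and the size is $s\cdot\poly(t,w)+\poly(s)\le(2^{\beta a}s)^{\Oh(c)}$.

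If the index is efficient, each array is built in $\Oh(g^c)$ steps on words of $\Oh(s)$ bits. These steps can be simulated on a machine with shorter words with $\poly(s)$ overhead, keeping the memory in a trie. Together with the constructions of Lemmas~\ref{lem:ram} and~\ref{lem:sum}, this takes $(2^as)^{\Oh(c)}$ time.
\end{proof}

\subparagraph{Many Rounds.}
Let $D=3K$. Given $a$ and $s$, define
\[
\theta=\beta a+\log s,\qquad a_j=(1+\alpha)^ja+D^j\theta,\qquad \log s_j=D^j\theta.
\]

\begin{lemma}\label{lem:rounds}
Let $F(x,y_1,\ldots,y_J)$ be computed by an $(a,s)$-circuit, where $s\ge s^*$ and $|y_j|\le(1+\alpha)^{j-1}a$ for all $j$. Then $\sum_{y_1,\ldots,y_J}F$ is computed by an $(a_J,s_J)$-circuit. If the index is efficient, this circuit can be constructed in $\Oh(J(2^{a_J}s_J)^K)$ time.
\end{lemma}
\begin{proof}
We show by induction that $\sum_{y_1,\ldots,y_j}F$ has an $(a_j,s_j)$-circuit. This is clear for $j=0$. As $|y_{j+1}|\le a_j$, Lemma~\ref{lem:round} applies to the circuit for $j$ and the variables $y_{j+1}$. The resulting fan-in is at most
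\[
(1+\alpha)a_j+K\log s_j\le(1+\alpha)^{j+1}a+(2+K)D^j\theta\le a_{j+1}.
\]
Since $\beta a\le\theta$ and $\alpha,\beta\le1$, the logarithm of the resulting size is at most
\[
K(\beta a_j+\log s_j)\le K(2^j\theta+2D^j\theta)\le D^{j+1}\theta.
\]
Each of the $J$ rounds takes at most $(2^{a_J}s_J)^K$ time.
\end{proof}

We can now prove our two main results. In the first, the gates of the initial circuit store a graph.

\begin{theorem}[Polynomial Construction Time]\label{thm:fpt}
For every $c\ge1$, there is a constant $c'$ such that the following hold.
\begin{enumerate}
\item For every $k\ge2$, there is $\varepsilon>0$ such that, if an efficient $(\varepsilon,\varepsilon,c)$-index exists, then the $k$-cliques of a graph with $V$ vertices can be counted in $\Oh(V^{c'})$ time.
\item If an efficient $(0,0,c)$-index exists, then a single algorithm counts $k$-cliques in $f(k)V^{c'}$ time for all $k$, where $f$ is computable. In particular, $\FPT=\Wone$.
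\end{enumerate}
\end{theorem}
\begin{proof}
Add isolated vertices so that $V=2^\nu$ with $\nu\ge1$. The adjacency matrix is the truth table of a gate of fan-in $a=2\nu$. For $y_1,\ldots,y_k\in\{0,1\}^\nu$, let $F(y_1,\ldots,y_k)=1$ if these vertices are pairwise adjacent, and $0$ otherwise. This function has an $(a,s)$-circuit with $s^*\le s=\Oh(k^2\nu)$, and its sum is $k!$ times the number of $k$-cliques.

Let $\varepsilon=1/(4D^k)$, so that $(1+\varepsilon)^k\le2$. Suppose that $\alpha,\beta\le\varepsilon$, and apply Lemma~\ref{lem:rounds} with $J=k$ and empty $x$. We have $D^k\theta\le\nu/2+D^k\log s$, and therefore
\[
a_k+\log s_k\le4\nu+2D^k\theta\le5\nu+2D^k\log s.
\]
Constructing and evaluating the final circuit thus takes $\Oh(k\,V^{5K}s^{2KD^k})$ time. As $s=\Oh(k^2\log V)$, this is at most $f(k)V^{5K+1}$ for a computable function $f$. Both items follow with $c'=5K+1$. In Item~2, the same index serves every $k$, so the algorithm is uniform in $k$; and $k$-Clique is $\Wone$-complete~\cite{FG06}.
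\end{proof}

In the second result, the initial circuit is universal. All the indexes then depend only on $N$, and their construction time is irrelevant.

\begin{theorem}[Arbitrary Construction Time]\label{thm:space}
Let $c\ge1$.
\begin{enumerate}
\item For all $\alpha\in[0,1]$ and $\eta\in(0,1)$, there is $\beta>0$ such that, if an $(\alpha,\beta,c)$-index exists, then $\CSAT_p$ has ordinary circuits of size $\Oh(2^{(\alpha+\eta)N})$ for every polynomial $p$.
\item If a $(0,0,c)$-index exists, then $\CSAT_p$ has ordinary circuits of size $2^{\Oh(N/\log N)}$ for every polynomial $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a number $J$ of rounds to be chosen below, define $a$ by $a\sum_{j=0}^{J-1}(1+\alpha)^j=N+J$. Then
\[
a\le N/J+1,\qquad (1+\alpha)^Ja=a+\alpha(N+J).
\]
Moreover, the $N$ variables $y$ of $U(x,y)$ can be split into groups $y_1,\ldots,y_J$ with $|y_j|\le(1+\alpha)^{j-1}a$, since rounding down loses less than one variable per group. For both choices of $J$ below, we have $2\le a\le N$ when $N$ is large. Thus $U$ is an $(a,s)$-circuit with $s=\poly(N)$.

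By Lemma~\ref{lem:rounds}, $\sum_yU(x,y)$ has an $(a_J,s_J)$-circuit, and hence an ordinary circuit with $\Oh(s_J2^{a_J})$ gates. The logarithm of this size is at most
\[
\alpha(N+J)+N/J+2D^J(\beta N+\log s)+\Oh(1).
\]
For Item~1, take $J=\lceil3/\eta\rceil$ and $\beta=\eta/(6D^J)$. The bound becomes $(\alpha+2\eta/3)N+\Oh(\log N)$. For Item~2, take $J=\lfloor\log N/(2\log D)\rfloor$, so that $D^J\le\sqrt N$. The bound becomes $N/J+\Oh(\sqrt N\log N)=\Oh(N/\log N)$.
\end{proof}

In other words, suppose that for some $\sigma>0$ and some $p$, the problem $\CSAT_p$ has no circuits of size $\Oh(2^{\sigma N})$. Then every index of size $\Ot(g^{1+\alpha})$ with $\alpha<\sigma$ needs query time polynomial in $g$.

\subsection{Extensions}

\subparagraph{One-Sided Contexts.}
The proof of Lemma~\ref{lem:shift} distinguishes windows by their left halves alone. All three theorems therefore also hold for the queries $(010,\lambda,0)$ and, after reversing the text, for $(010,0,\lambda)$. The latter query counts the distinct substrings of a given length that start with a given prefix.

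\subparagraph{Text Boundaries.}
The structures of~\cite{LGT25} also count pairs that are cut short by an end of the text. No window in Lemma~\ref{lem:shift} is cut short, so the lower bounds hold under either convention, with or without a sentinel.

\subparagraph{Randomization.}
Theorem~\ref{thm:space} and the advice statement of Theorem~\ref{thm:tight} extend to randomized indexes that answer each query correctly with probability at least $2/3$. Take $\Oh(\log n)$ independent copies, store the random bits of their query algorithms in the array, and return the majority answer. Some choice of the random bits is correct for all $n+1$ values of $\lambda$. This gives a deterministic $(\alpha,\beta,c+1)$-index.

\section{Index for the \CPC{} Problem}\label{sec:index}

From now on, $T$ is a text of length $n\ge2$ over an integer alphabet. It ends with a sentinel and is given by an SLP of size $g$.

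\subparagraph{High-Level Idea.}
The context size is the number of occurrences of $LPR$, over all $(L,R)$, minus the number of repeated ones. For fixed $l$ and $r$, we show that the repeated occurrences are described by $\Ot(g)$ fragments of $T$ that do not depend on $P$ or on its length. A query then reduces to counting ordinary occurrences in two compressed strings.

\subparagraph{Irreducible Positions.}
For $i<n$, let $\Phi(i)=\SA[\ISA[i]-1]$, and let $\PLCP[i]$ be the length of the longest common prefix of the suffixes starting at $i$ and $\Phi(i)$. Put $\PLCP[n]=0$ and $T[0]=T[n]$. Position $i$ is \emph{irreducible} if $i=n$ or $T[i-1]\ne T[\Phi(i)-1]$. Each BWT run gives one irreducible position, so there are $\rho=\Ot(g)$ of them, say $1=i_1<\dots<i_\rho=n$. Set $i_{\rho+1}=n+1$.

If $i$ is not irreducible, then $\Phi(i-1)=\Phi(i)-1$ and $\PLCP[i-1]=\PLCP[i]+1$~\cite{KMP09}. This has two consequences. First, $i+\PLCP[i]$ has a constant value $e_j\le n$ for $i\in[i_j,i_{j+1})$. Second, for $i<n$, the last irreducible position not exceeding $i$ is $i-t$, where $t$ is the length of the longest common suffix of $T[1\dd i-1]$ and $T[1\dd\Phi(i)-1]$. By Fact~\ref{fact:tools}, we can thus compute all $i_j$ and $e_j$, from right to left, in $\Ot(g)$ time.

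The \emph{representative} of a substring is the occurrence that comes first in $\SA$. An occurrence of length $\kappa$ at position $i\in[i_j,i_{j+1})$ is a representative if and only if $\PLCP[i]<\kappa$, that is,
\begin{equation}\label{eq:rep}
i+\kappa>e_j.
\end{equation}

\begin{lemma}\label{lem:identity}
For all $l,r\ge0$ and every nonempty pattern $P$,
\begin{align*}
|\Ctx_T(P,l,r)|={}&\occ(P,T[l+1\dd n-r])-\sum_{j=1}^{\rho}\occ(P,T[i_j+l\dd e_j-r-1])\\
&+\sum_{j=1}^{\rho}\occ(P,T[i_{j+1}+l\dd e_j-r-1]).
\end{align*}
\end{lemma}
\begin{proof}
Let $\kappa=l+m+r$. The first term counts the fragments of length $\kappa$ that have the form $LPR$ with $|L|=l$. We must subtract those that are not representatives. By~\eqref{eq:rep}, such a fragment starts in $[i_j,i_{j+1})$ and is not a representative exactly when its copy of $P$ starts in $[i_j+l,i_{j+1}+l)$ and ends at or before $e_j-r-1$. Conversely, as $e_j\le n$, every such copy of $P$ extends to a fragment of length $\kappa$ within $T$. These copies are counted by the $j$th term of the first sum minus the $j$th term of the second.
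\end{proof}

\subparagraph{Construction.}
Given $l$ and $r$, concatenate the $\rho+1$ fragments that have a positive sign in Lemma~\ref{lem:identity} into a string $T^+$. Concatenate the other $\rho$ fragments into $T^-$. In both strings, separate the fragments by a new letter $\#$ and append a new sentinel. The two strings have length $\Oh(n^2)$ and SLPs of size $\Ot(g)$. We build the structure of Fact~\ref{fact:tools} for each of them.

\subparagraph{Querying.}
Given $P$, we compute $\occ(P,T^+)$ and $\occ(P,T^-)$ by binary search over the two suffix arrays, in $\Ot(m)$ time. Their difference is the answer. If $l$ and $r$ are part of the query, we store only the SLP and run the construction first. We obtain the following result.

\begin{theorem}[\CPC{} Index]\label{thm:index}
Given an SLP of size $g$ for $T$ and integers $l,r\ge0$, we can construct in $\Ot(g)$ time an index of size $\Ot(g)$ that returns $|\Ctx_T(P,l,r)|$, for any pattern $P$ of any length $m$, in $\Ot(m)$ time. Arbitrary \CPC{} queries can be answered in $\Ot(g)$ space and $\Ot(g+m)$ time.
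\end{theorem}

\section{Algorithm for the \CPM{} Problem}\label{sec:mine}

We report each pair $(L,R)$ in the context of $P$ as the position of one occurrence of $LPR$. Let $\mathrm{out}$ be the total number of reported pairs.

\subparagraph{High-Level Idea.}
We build a compressed string in which the frequency of each length-$m$ pattern equals its context size in $T$. We then arrange the distinct patterns into $\Ot(g)$ chains along which the frequency never increases. The frequent patterns form a prefix of each chain.

\subparagraph{Phase 1.}
Let $\kappa=l+m+r$. By~\eqref{eq:rep}, the representatives of the length-$\kappa$ substrings of $T$ form at most $\rho$ intervals of positions. For each such interval $[u,v]$, take the fragment $T[u+l\dd v+l+m-1]$. Concatenate these fragments into a string $S$, with separators $\#$ and a new sentinel. The length-$m$ fragments of $S$ that avoid the new letters correspond one-to-one to the distinct length-$\kappa$ substrings of $T$. Each spells the middle part $P$ of its substring. Hence $\occ(P,S)=|\Ctx_T(P,l,r)|$ for every length-$m$ pattern $P$ over the alphabet of $T$.

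\subparagraph{Phase 2.}
The string $S$ has an SLP of size $\Ot(g)$. We build the structure of Fact~\ref{fact:tools} for $S$ and compute its irreducible positions. Write $W_i=S[i\dd i+m-1]$. Given $i$, binary search with longest common prefix queries finds the suffix array range of $W_i$ in $\Ot(1)$ time. This range gives the frequency and the representative of $W_i$.

By~\eqref{eq:rep} applied to $S$, the representatives of the length-$m$ substrings that avoid the new letters form $\Ot(g)$ intervals. For each irreducible position $i\le|S|-m+1$, we cut these intervals just before the representative of $W_i$. There are still $\Ot(g)$ intervals.

\subparagraph{Phase 3.}
Suppose that $i-1$ and $i$ lie in the same interval. Then no occurrence of $W_i$ starts at an irreducible position. The occurrences are consecutive in the suffix array, so they are all preceded by the same letter $S[i-1]$. It follows that $\occ(W_{i-1},S)\ge\occ(W_i,S)$.

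We therefore scan each interval from the left and stop when the frequency falls below $\tau$. This meets every frequent pattern exactly once, at its representative. For each of them, we list its suffix array range and map the positions back to $T$ by binary search among the fragments of Phase~1. We spend $\Ot(1)$ time per interval and per reported pair, which proves the following.

\begin{theorem}[\CPM{} Algorithm]\label{thm:mine}
Given an SLP of size $g$ for $T$, \CPM{} can be solved in $\Ot(g+\mathrm{out})$ time, for any $(\tau,m,l,r)$.
\end{theorem}

\section{Related Work}\label{sec:related}

Navarro~\cite{Nav20} introduced the reporting problem and solved it in space governed by the BWT runs of the text and of its reverse. Abedin et al.~\cite{ACGT23} removed the dependence on the reverse. Navarro and Olivares~\cite{NO26} obtained optimal query time in a larger compressed space. Counting by reporting takes time proportional to the answer, which can be exponential in $g$. Li et al.~\cite{LGT25} gave the first indexes that avoid this, and the ZigZag Trie~\cite{LGT26} supports further contextual queries with $l=r$.

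For compressed indexes, the known unconditional lower bounds for the central queries are at most logarithmic in $n$~\cite{VY13,KK25}. Abboud et al.~\cite{ABBK17} developed fine-grained lower bounds for algorithms on compressed strings. Closest to our results, De and Kempa~\cite{DK26} showed that large-alphabet rank, range distinct counting, and range mode frequency queries on grammars are hard. They assume hardness of Boolean matrix multiplication or of Orthogonal Vectors, and they require subquadratic construction time. Theorem~\ref{thm:fpt} allows any polynomial construction time, and Theorem~\ref{thm:space} allows any construction time.

Our proofs use several earlier ideas. Lifshits and Lohrey~\cite{LL06} proved that accessing a position of an SLP is P-complete, so it was known that one access can evaluate a circuit. Lemma~\ref{lem:string} adds two properties that we need: large tables cost only near-linear space, and the position is an affine function of the input. The splitting in Theorem~\ref{thm:tight} goes back to Williams~\cite{Wil05}. Gajulapalli et al.~\cite{GGKS26} used a non-uniform form of SETH to prove space lower bounds for Online Orthogonal Vectors with unbounded preprocessing. For hypotheses on circuit satisfiability, see Lampis~\cite{Lam24}.

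Applying a hypothetical algorithm to its own computation is the idea behind the amplification results of Paturi and Pudl\'ak~\cite{PP10}, Salamon and Wehar~\cite{SW22}, and Williams~\cite{Wil24}. Those results concern satisfiability algorithms, whose inputs are already circuits. Section~\ref{sec:rec} carries the idea over to the space of a text index. Finally, Kempa~\cite{Kem19} used irreducible positions to count all distinct substrings of a text; Lemma~\ref{lem:identity} refines this use to contexts of a pattern.

\section{Conclusion}\label{sec:concl}

Contexts can be reported and mined in compressed space, and they can be counted there once their lengths are fixed. Counting them for lengths chosen at query time is different: a near-linear-size index with polylogarithmic query time would make counting satisfying assignments subexponential for circuits and, if constructible in polynomial time, would imply $\FPT=\Wone$.

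Our lower bounds are conditional. They apply to the word RAM rather than the cell-probe model, because the query algorithm must be written into the text. They also use texts whose length is superpolynomial in $g$. It remains open to determine the exact trade-off between space, query time, and the bound $B$ of Li et al.\ when $B$ is polynomial in $g$, and to decide whether $\FPT\ne\Wone$ alone excludes polylogarithmic query time for every polynomial space bound.

\end{document}
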